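# Standing ring blow-up for the cubic Schrödinger equation: a short proof with the sharp log-log law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zwiers proved that in every dimension $N\ge3$ an open set of cylindrically symmetric solutions of the focusing cubic Schrödinger equation blows up on a sphere of codimension two, at the log-log rate. We give a short proof, which also slightly improves the regularity statements. The blow-up is constructed by a bootstrap that needs only polynomial accuracy in the conformal parameter. The log-log law, with its exact constant, then follows from one virial identity with explicit weights. We use no exact self-similar profile, no outgoing radiation and no theorem on log-log dynamics.

## 1. Introduction

Consider
$$iu_t+\Delta u+|u|^2u=0,\qquad x\in\mathbb R^N,\quad N\ge3. \tag{1.1}$$
Write $x=(x',z)\in\mathbb R^{N-1}\times\mathbb R$, $r=|x'|$ and $p=(r,z)$. Put $p_0=(1,0)$, $n=N-2$ and $\omega=|S^{N-2}|$. The space $H^N_{\rm cyl}$ consists of the functions in $H^N(\mathbb R^N)$ that depend only on $p$. For such functions $dx=\omega r^n\,dp$. Let $Q$ be the positive radial ground state of $\Delta Q-Q+Q^3=0$ on $\mathbb R^2$.

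**Theorem 1.** For every $N\ge3$ there is a nonempty open set $\mathcal P\subset H^N_{\rm cyl}$ such that each solution with $u_0\in\mathcal P$ has a finite maximal time $T$. There are parameters $\lambda(t)>0$, $q(t)\in(0,\infty)\times\mathbb R$, $\gamma(t)\in\mathbb R$ and a function $u^*\in L^2(\mathbb R^N)$ such that the following hold as $t\to T$.

**(a)** $q(t)\to q_*=(r_*,z_*)$ with $|q_*-p_0|\le\frac1{10}$, and
$$u(t)-\frac{e^{i\gamma(t)}}{\lambda(t)}Q\Big(\frac{p-q(t)}{\lambda(t)}\Big)\to u^*\quad\text{in }L^2(\mathbb R^N).$$

**(b)** $u(t)\to u^*$ in $H^\sigma(|p-q_*|>R)$ for all $R>0$ and $\sigma<N/2$. In particular $u^*\in H^{(N-1)/2}(|p-q_*|>R)$.

**(c)** $\lambda(t)^2\sim2\pi(T-t)/\log|\log(T-t)|$, and
$$\frac{(\omega r_*^n)^{1/2}}{\|u(t)\|_{H^1}}\left(\frac{\log|\log(T-t)|}{T-t}\right)^{1/2}\to\frac{\sqrt{2\pi}}{\|Q\|_{L^2(\mathbb R^2)}}.$$

**(d)** $\|u\|_{H^N}\lesssim\|u\|_{H^1}^N(\log\log\|u\|_{H^1})^{2N}$. In particular $\|u\|_{H^N}=o\big(\|u\|_{H^1}^N\log\|u\|_{H^1}\big)$.

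This contains the main theorem of Zwiers [Z]. The factor $\omega r_*^n$ in (c) is the measure of the limiting ring, which the arXiv version of [Z] suppresses. With Lebesgue measure it must be present. Indeed, the scaling $u\mapsto\mu u(\mu^2t,\mu x)$ multiplies the limit taken without this factor by $\mu^{n/2}$, so that limit cannot be constant on an open set.

### Previous results

For the mass-critical equation, the log-log law was predicted by Fraiman [F] and by Landman, Papanicolaou, Sulem and Sulem [LPSS]. Perelman [P] constructed such solutions in one dimension, and Merle and Raphaël [MR1–MR5] developed the general theory near the ground state.

Standing rings were constructed for the quintic equation by Raphaël [R] and by Raphaël and Szeftel [RS]. For (1.1) they were constructed by Zwiers [Z] for all $N\ge3$, and by Holmer and Roudenko [HR] for $N=3$ with $H^1$ data. These proofs repeat the Merle–Raphaël analysis in the ring geometry. They need exponentially accurate self-similar profiles, sharp asymptotics for the outgoing radiation, a second virial estimate that includes this radiation, and a Lyapunov functional built from it.

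Recently Kwak and Kwon [KK] obtained a one-sided, time-averaged log-log bound with the sharp constant for all radial mass-critical blow-up solutions, without any ansatz.

### What is new

1. One virial identity, with the elementary weights (5.6)–(5.7), gives both sides of the sharp log-log law. It replaces the exact profiles, the radiation and the radiative virial estimate. The constant arises as $2\int_0^2\sqrt{1-\xi^2/4}\,d\xi=\pi$.
2. The log-log law plays no part in the construction of the blow-up. A profile with error $O(b^4)$ suffices.
3. Regularity is proved for all $N$ at once, from one $L^\infty$ bound on the remainder and Duhamel's formula. No hierarchy of fractional norms is bootstrapped. This gives the slightly stronger statements (b) and (d).

Some ideas are borrowed, and we reprove them in the form needed. The modulation, the local virial estimate, its combination with a localized mass, and the argument for $L^2$ convergence are due to Merle and Raphaël. The modified $H^N$ energy and the use of nested cutoffs come from [RS, Z]. The weights are inspired by Agmon and Carleman estimates and by radiation-condition multipliers [IS].

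Apart from classical facts, our only input is the two-dimensional spectral property (T3) below. Its published proof is numerically assisted. Both [Z] and [HR] use it too.

## 2. Tools

We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_a$ for the $L^a$ norm, and $(f,g)=\operatorname{Re}\int f\bar g$. Put
$$E(f)=\tfrac12\|\nabla f\|^2-\tfrac14\|f\|_4^4,\qquad P(f)=\operatorname{Im}\int\bar f\,\nabla f.$$
For $y\in\mathbb R^2$ let $\rho=|y|$ and $\Lambda=1+y\cdot\nabla$, and set
$$\mathcal E(f)=\|\nabla f\|^2+\int e^{-\rho}|f|^2,\qquad c_Q=\tfrac14\|\rho Q\|^2=-\tfrac14(\rho^2Q,\Lambda Q).$$
Fix a smooth nonincreasing function $\psi$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$.

**(T1) Local theory** [C]. Equation (1.1) is locally well posed in $H^N$. It preserves mass, energy, cylindrical symmetry and higher regularity. If $T<\infty$, then $\|u(t)\|_{H^N}\to\infty$.

**(T2) The ground state** [GNN, W, K]. The function $Q$ is Schwartz and is comparable to $\langle\rho\rangle^{-1/2}e^{-\rho}$. Also $\|\nabla Q\|=\|Q\|$. The operator $L_-=-\Delta+1-Q^2$ is nonnegative, with kernel spanned by $Q$. The operator $L_+=-\Delta+1-3Q^2$ is nonnegative on $Q^\perp$, with kernel spanned by $\partial_1Q,\partial_2Q$. Moreover $L_+\Lambda Q=-2Q$ and $L_-(yQ)=-2\nabla Q$.

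For $f=f_1+if_2\in H^1(\mathbb R^2)$, let $\Pi(f)$ be the sum of the moduli of
$$(f_1,Q),\quad(f_1,\Lambda Q),\quad(f_1,yQ),\quad(f_2,\Lambda Q),\quad(f_2,\Lambda^2Q),\quad(f_2,\nabla Q).$$

**(T3) The spectral property** [FMR]. There is $c>0$ such that $\Pi(f)=0$ implies
$$H(f):=\|\nabla f\|^2+\int Q\,(y\cdot\nabla Q)(3f_1^2+f_2^2)\ge c\,\mathcal E(f).$$

We also use two elementary planar inequalities. For all $R\ge0$,
$$\int\langle\rho\rangle^{-9/4}|f|^2\lesssim\mathcal E(f),\qquad \int_{\rho>R}|f|^4\le4\int_{\rho>R}|f|^2\int_{\rho>R}|\nabla f|^2. \tag{2.1}$$
For the first, integrate along rays from the unit circle; Cauchy–Schwarz loses only a factor $\log\rho$. For the second, bound $|f|^2$ by integrating along a horizontal and a vertical half-line that avoid the disc, and multiply the two bounds.

Let $\mathcal L(f)=(L_+f_1,f_1)+(L_-f_2,f_2)$. By (T2), $\mathcal L\ge0$ on $\{\Pi=0\}$. Equality forces $f_1\in\operatorname{span}(\Lambda Q,\nabla Q)$ and $f_2\in\mathbb RQ$, hence $f=0$. Since $\mathcal L$ is a compact perturbation of $\|f\|_{H^1}^2$, it is coercive on that subspace. Projecting onto $\{\Pi=0\}$ gives, for all $f\in H^1$,
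$$H(f)\ge c\,\mathcal E(f)-C\,\Pi(f)^2,\qquad\mathcal L(f)\ge c\|f\|_{H^1}^2-C\,\Pi(f)^2. \tag{2.2}$$

**The profile.** By (T2) there is a real radial $S\in H^2$ with $L_+S=\rho^2Q/4$. It is Schwartz, because $S=(1-\Delta)^{-1}(3Q^2S+\rho^2Q/4)$. Define
$$Q_b=e^{-ib\rho^2/4}(Q+b^2S),\qquad\mathcal N_b(f)=\Delta f-f+|f|^2f+ib\Lambda f.$$
Since $(\Delta+ib\Lambda)(e^{-ib\rho^2/4}f)=e^{-ib\rho^2/4}(\Delta+b^2\rho^2/4)f$, we have
$$\Psi_b:=\mathcal N_b(Q_b)=O(b^4)\quad\text{in every Schwartz seminorm.}$$
For Schwartz $f$, scaling gives
$$(\mathcal N_b(f),\Lambda f)=-2E(f). \tag{2.3}$$
Together with $2(S,Q)=-(L_+S,\Lambda Q)=c_Q$, this yields
$$E(Q_b)=O(b^4),\qquad\|Q_b\|^2=\|Q\|^2+c_Qb^2+O(b^4). \tag{2.4}$$

## 3. The bootstrap and the core estimates

In Sections 3 and 4, constants depend only on $N$ unless stated otherwise. The parameter $b_0>0$ is small, and $o(1)$ denotes a quantity that tends to $0$ with $b_0$, uniformly in time.

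### 3.1 Set-up

Let $\chi=1-\psi(4r)$, and regard $U=\chi r^{n/2}u$ as a function of $p\in\mathbb R^2$. It solves
$$iU_t+\Delta U+r^{-n}|U|^2U=F, \tag{3.1}$$
where
$$F=\frac{n(n-2)}{4r^2}U+[\Delta,\chi](r^{n/2}u)+(\chi^3-\chi)r^{n/2}|u|^2u.$$
With $q=(q_1,q_2)$, we decompose
$$v(y):=\lambda q_1^{-n/2}e^{-i\gamma}U(t,q+\lambda y)=Q_b(y)+\varepsilon(y),$$
subject to
$$(\varepsilon,\Lambda Q_b)=(\varepsilon,yQ_b)=(\varepsilon,i\Lambda^2Q_b)=(\varepsilon,i\Lambda Q_b)=0. \tag{3.2}$$

When $\lambda+|b|+\|\varepsilon\|$ is small and $q$ is near $p_0$, the Jacobian of (3.2) in the rescaled parameters is close to the matrix that pairs
$$(\Lambda Q,\ \nabla Q,\ -iQ,\ i\rho^2Q/4)\quad\text{with}\quad(\Lambda Q,\ yQ,\ i\Lambda^2Q,\ i\Lambda Q). \tag{3.3}$$
This matrix is triangular, with diagonal entries $\|\Lambda Q\|^2$, $-\frac12\|Q\|^2$ (twice), $\|\Lambda Q\|^2$ and $-c_Q$. By the implicit function theorem, the decomposition exists and persists in this regime, with parameters that are $C^1$ in time.

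**The data.** Let $\lambda_0=e^{-2/b_0}$ and
$$u^\circ=\chi r^{-n/2}\lambda_0^{-1}Q_{b_0}\big((p-p_0)/\lambda_0\big).$$
By (2.4), $\lambda_0^2E(u^\circ)=O(b_0^4)$, while $\lambda_0^2\|u^\circ\|_4^4$ is comparable to $1$. Hence $E(\mu u^\circ)=0$ for some $\mu=1+O(b_0^4)$.

Let $\mathcal P$ be a small open ball about $\mu u^\circ$ in $H^N_{\rm cyl}$. The following bounds hold at its centre, and by continuity on the whole ball:
$$|b(0)-b_0|+\Big|\log\frac{\lambda(0)}{\lambda_0}\Big|+\frac{|q(0)-p_0|}{\lambda_0}+\|\varepsilon(0)\|_{H^1}\lesssim b_0^4,$$
$$|E(u_0)|+|P(U(0))|+\|u_0\|_{H^N(|p-p_0|>1/5)}\le1,$$
$$\|u_0\|_{H^N}\lesssim\lambda_0^{-N},\qquad\omega^{-1}\|u_0\|^2\le\|Q\|^2+Cb_0^2.$$

**The hypotheses.** Fix $u_0\in\mathcal P$ and write $\mathcal E=\mathcal E(\varepsilon)$. Let $[0,t_1)$ be the maximal interval on which the decomposition exists and
$$b>0,\quad b+\|\varepsilon\|\le b_0^{1/2},\quad\mathcal E\le b^3,\quad\lambda\le e^{-1/b},\quad|q-p_0|\le\tfrac1{10}, \tag{B1}$$
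$$\|u\|_{H^N}\le G:=(b^2\lambda)^{-N}, \tag{B2}$$
$$\|u\|_{L^\infty(r\le1/2)}+\|\nabla u\|_{L^2(r\le1/2)}\le\lambda^{-1/2}. \tag{B3}$$
These hold strictly at $t=0$. Lemmas 2, 3 and 4 improve them on $[0,t_1)$. Note that $\lambda$ is smaller than any fixed power of $b$, and that $1/b\le|\log\lambda|$.

### 3.2 The planar equation

By (B1), $\|\nabla U\|$ is comparable to $1/\lambda$. Then (B3) and mass conservation give
$$\|\nabla u\|^2=\omega\|\nabla U\|^2+O(\lambda^{-1}),\quad\|u\|_4^4=\omega\int r^{-n}|U|^4+O(\lambda^{-1}),\quad\|F\|\lesssim\lambda^{-1}. \tag{3.4}$$
On the support of $v$ we have $|1-(q_1/r)^n|\lesssim\min(1,\lambda\rho)$. Energy conservation therefore gives
$$|E(v)|\lesssim\lambda+\int\min(1,\lambda\rho)|v|^4. \tag{3.5}$$
By (2.1), it follows that $|E(v)|\le C\lambda+o(\mathcal E)$.

Let $ds=dt/\lambda^2$ and $m=(m_1,m_2,m_3)=(\lambda_s/\lambda+b,\ q_s/\lambda,\ \gamma_s-1)$. Then (3.1) becomes
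$$iv_s+\mathcal N_b(v)=im_1\Lambda v+im_2\cdot\nabla v+m_3v+\mathcal R,\qquad\|\langle\rho\rangle^{-1}\mathcal R\|\lesssim\lambda(1+|m_2|). \tag{3.6}$$
Here $\mathcal R$ is the sum of $(1-(q_1/r)^n)|v|^2v$, of $-\frac{in}{2}(\log q_1)_s\,v$, and of the rescaled $F$, whose norm is $O(\lambda^2\|F\|)$.

Put
$$A=b^{-4/3},\qquad\phi=\min(1,e^{1-\rho/A}),\qquad\mathcal F=\|\nabla\varepsilon\|^2+\|\phi\varepsilon\|^2.$$
By (2.1),
$$\mathcal E\le\mathcal F\lesssim A^{9/4}\mathcal E=b^{-3}\mathcal E. \tag{3.7}$$

**Lemma 2.** For $0\le t\le t'<t_1$,
$$\mathcal F+|(\varepsilon,Q_b)|+|b_s|+|m|^2\lesssim b^4,\qquad|q(t')-q(t)|\lesssim b(t)\lambda(t),\qquad b+\|\varepsilon\|\lesssim b_0.$$
Moreover $\log\lambda+1/b$ is decreasing.

*Proof. Step 1: modulation.* Paired with a Schwartz function, $\mathcal N_b(v)$ equals $-L_+\varepsilon_1-iL_-\varepsilon_2$ up to an error $o(\mathcal E^{1/2})+O(b^4)$. Differentiating (3.2) and inverting the matrix (3.3) gives
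$$|m|+|b_s|\lesssim\mathcal E^{1/2}+b^4. \tag{3.8}$$
Since $L_-(yQ)=-2\nabla Q$, the rows belonging to $yQ_b$ give
$$|m_2|\lesssim|(\varepsilon_2,\nabla Q)|+o(\mathcal E^{1/2})+b^4.$$
By (3.8), $-\lambda_s/\lambda\ge b/2\ge1/(2|\log\lambda|)$. So $\lambda$ decreases, and for every $f\ge0$,
$$\int_0^tf(\lambda)\,dt'\le2\int_{\lambda(t)}^{\lambda(0)}f(l)\,l\,|\log l|\,dl. \tag{3.9}$$

*Step 2: energy and momentum.* We have $E'(Q_b)=-Q_b+ib\Lambda Q_b-\Psi_b$. Expand $E(Q_b+\varepsilon)$ and use (2.4), (3.2) and (3.5). This gives
$$2(\varepsilon,Q_b)=\|\nabla\varepsilon\|^2-\int Q^2(3\varepsilon_1^2+\varepsilon_2^2)+o(\mathcal E)+O(b^4). \tag{3.10}$$
Here and below, the cubic and quartic terms in $\varepsilon$ are $o(\mathcal E)$ by (2.1).

By (3.1), $|\partial_tP(U)|\lesssim\|U\|_4^4+\|F\|\|\nabla U\|\lesssim\lambda^{-2}$. Thus (3.9) gives $|P(v)|\lesssim\lambda\log^2\lambda$. On the other hand $P(Q_b)=0$, so $P(v)=-2(\varepsilon_2,\nabla Q)+o(\mathcal E^{1/2})$. Combining this with (3.2) and (3.10),
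$$\Pi(\varepsilon)+|m_2|\le o(\mathcal E^{1/2})+Cb^4. \tag{3.11}$$

*Step 3: the local virial estimate.* Consider the following polynomial in $\varepsilon\in H^1$:
$$\Phi(\varepsilon)=(\mathcal N_b(Q_b+\varepsilon),\Lambda Q_b)+2E(Q_b+\varepsilon).$$
For Schwartz $\varepsilon$, (2.3) shows that $\Phi(\varepsilon)=-(\mathcal N_b(Q_b+\varepsilon),\Lambda\varepsilon)$. So its constant term vanishes and its linear term is $(\Lambda\Psi_b,\varepsilon)$. By its definition, its quadratic term at $b=0$ is
$$\|\nabla\varepsilon\|^2+\int(Q\Lambda Q-Q^2)(3\varepsilon_1^2+\varepsilon_2^2)=H(\varepsilon).$$
Hence $\Phi(\varepsilon)=H(\varepsilon)+o(\mathcal E)+O(b^4\mathcal E^{1/2})$.

Now pair (3.6) with $\Lambda Q_b$. By (3.2) the terms in $m_1$ and $m_3$ vanish, and
$$(iv_s,\Lambda Q_b)=b_s\big[(i\partial_bQ_b,\Lambda Q_b)-(i\varepsilon,\Lambda\partial_bQ_b)\big]=-(c_Q+o(1))b_s.$$
By parity, the term in $m_2$ is $O(|m_2|\mathcal E^{1/2})$. Therefore
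$$(c_Q+o(1))b_s=H(\varepsilon)+o(\mathcal E)+O(b^4\mathcal E^{1/2}+\lambda).$$
With (2.2) and (3.11) we obtain
$$c\,\mathcal E-Cb^8\le b_s\le C(\mathcal E+b^8). \tag{3.12}$$

*Step 4: localized mass.* Let $M=\|\phi v\|^2$. Use (2.4), (3.10) and $|\nabla\phi|\le\phi/A$ to write
$$M-\|Q\|^2-c_Qb^2=\mathcal L(\phi\varepsilon)+\int(1-\phi^2)|\nabla\varepsilon|^2+o(\mathcal F)+O(b^4).$$
The bound (3.11) also holds for $\Pi(\phi\varepsilon)$. So by (2.2), for a large constant $C_0$, the quantity $Z=M-\|Q\|^2-c_Qb^2-C_0b^4$ satisfies
$$c\mathcal F-2C_0b^4\le Z\le C\mathcal F-b^4. \tag{3.13}$$

From (3.6),
$$M_s\le\frac2A\int_{\rho>A}\phi^2\Big[2|v||\nabla v|+\Big(\Big(\frac{\lambda_s}\lambda+\frac{A_s}A\Big)\rho+|m_2|\Big)|v|^2\Big]+CA\lambda.$$
By (3.8) and (3.12), the coefficient of $|v|^2$ is at most $-bA/2$. The bracket is therefore at most $2|\nabla v|^2/(bA)$, and
$$M_s\le Cb^{5/3}\mathcal E+Cb^9.$$

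Initially $Z<0$. At any zero of $Z$, (3.13) and (3.7) give $\mathcal E\gtrsim b^7$. Then $b_s\gtrsim\mathcal E$ by (3.12), and
$$Z_s\le Cb^{5/3}\mathcal E+Cb^9-cb\,\mathcal E<0.$$
So $Z$ has no first zero, and $\mathcal F\lesssim b^4$. The first assertion now follows from (3.8), (3.10) and (3.12).

*Step 5: the remaining assertions.* We have $|q_s|\lesssim b^2\lambda\lesssim-(b\lambda)_s$, which gives the bound on $q$. In particular $|q-p_0|\lesssim\lambda_0$. Mass conservation then gives
$$\|Q\|^2+c_Qb^2+\|\varepsilon\|^2+O(b^4)=\|v\|^2\le q_1^{-n}\omega^{-1}\|u_0\|^2\le\|Q\|^2+Cb_0^2.$$
Finally, $(\log\lambda+1/b)_s=-b+O(b^2)<0$. ∎

## 4. Regularity

Write $u=u_c+\tilde u$, where $u_c=\chi\lambda^{-1}e^{i\gamma}Q_b((p-q)/\lambda)$. Both lemmas of this section rest on the bound
$$\|\varepsilon\|_\infty+\lambda\|\tilde u\|_\infty\le b^{3/2}. \tag{4.1}$$

To prove it, interpolate (B2) with the mass to get $\|u\|_{H^j}\lesssim(b^2\lambda)^{-j}$ for $0\le j\le N$. Hence $\|\Delta\varepsilon\|\lesssim b^{-4}$. As in [BG], split $\int|\hat\varepsilon|$ at the frequencies $b^6$ and $b^{-6}$ and apply Cauchy–Schwarz:
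$$\|\varepsilon\|_\infty\lesssim b^6\|\varepsilon\|+|\log b|^{1/2}\|\nabla\varepsilon\|+b^6\|\Delta\varepsilon\|\lesssim b^2|\log b|^{1/2}.$$
For $r\ge\frac12$ we have $\lambda|\tilde u|\lesssim|\varepsilon|+\lambda$. For $r\le\frac12$, (B3) gives $\lambda|\tilde u|\lesssim\lambda^{1/2}$. This proves (4.1).

**Lemma 3.** On $[0,t_1)$, $\|u\|_{H^N}=o(G)$.

*Proof.* We have $\|u\|_\infty\lesssim1/\lambda$ and
$$\|\nabla^ju\|_{2N/j}\lesssim(b^{3/2}/\lambda)^{1-j/N}G^{j/N},\qquad1\le j\le N. \tag{4.2}$$
For $\tilde u$ this is the Gagliardo–Nirenberg inequality between $L^\infty$ and $H^N$. For $u_c$ the left side is $O(\lambda^{-1-j+j/N})$, which is smaller. From (1.1) it follows that
$$\|u_t\|_{H^{N-2}}\lesssim G,\qquad\|u_t\|_N\lesssim(b^{3/2}/\lambda)^{1-2/N}G^{2/N}.$$

For $|\alpha|=N-1$, the function $u_\alpha=\partial^\alpha u$ solves
$$i\partial_tu_\alpha+\Delta u_\alpha+2|u|^2u_\alpha+u^2\bar u_\alpha+B_\alpha=0.$$
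Here $\nabla B_\alpha$ is a sum of cubic terms with $N$ derivatives in total, in which at least two factors are differentiated. By Hölder's inequality and (4.2), $\|\nabla B_\alpha\|\lesssim b^{3/2}\lambda^{-2}G$.

Define
$$\mathcal H=\sum_{|\alpha|=N-1}\int|\nabla u_\alpha|^2-2|u|^2|u_\alpha|^2-\operatorname{Re}(u^2\bar u_\alpha^2).$$
Pairing the equation with $\partial_tu_\alpha$ gives
$$|\mathcal H_t|\lesssim\sum_\alpha\Big(\|\nabla B_\alpha\|\,\|u_t\|_{H^{N-2}}+\|u\|_\infty\|u_t\|_N\|u_\alpha\|_{2N/(N-1)}^2\Big)\lesssim b^{3/2}\lambda^{-2}G^2.$$
The first inequality is computed for smooth solutions. In integrated form it extends to $H^N$ solutions by (T1).

By Lemma 2, $(G^2)_t\ge b\lambda^{-2}G^2$. Hence $|\mathcal H|\lesssim\lambda_0^{-2N}+o(G^2)=o(G^2)$. The potential terms in $\mathcal H$ are $O(\lambda^{-2}\|u\|_{H^{N-1}}^2)=O(b^4G^2)$, and the lemma follows. ∎

Now let $|\bar p-p_0|\le\frac1{10}$, $0<R\le\frac15$ and $\Omega=\{x:|p-\bar p|>R\}$. Call a smooth function $\zeta(p)\in[0,1]$ *admissible* if it is supported in $\Omega$ and equals $1$ for $|p-\bar p|\ge2R$.

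**Lemma 4.** Suppose that $|q-\bar p|\le R/2$ on $[t_0,t_1)$. On that interval, for admissible $\zeta$, $0\le\theta\le1$ and $\theta'>0$,
$$\|\zeta u\|_{H^{N/2+\theta}}\le C\lambda^{-2\theta-\theta'}.$$
The constant depends only on $N,R,\zeta,\theta,\theta'$ and a bound for $\|u(t_0)\|_{H^N(\Omega)}$.

*Proof.* We allow constants this dependence, and write $C_N$ for those that depend only on $N$. We apply Duhamel's formula to
$$(i\partial_t+\Delta)(\zeta u)=D:=[\Delta,\zeta]u-\zeta|u|^2u.$$

*A first gain.* The product rule gives
$$\|D\|_{H^1}\le C(\|u\|_{H^2}+\|u\|_\infty^2)+C_N\|u\|_{L^\infty(\Omega)}^2\|\zeta u\|_{H^1}.$$
By (3.9), the first term has time integral $O(|\log\lambda|^6)$. Since $u_c$ is bounded on $\Omega$, (4.1) gives
$$\int_{t_0}^t\|u\|_{L^\infty(\Omega)}^2\,dt'\le C+2\int b^3\,ds\le C+o(1)|\log\lambda(t)|.$$
Gronwall's lemma yields $\|\zeta u\|_{H^1}\lesssim\lambda^{-1/10}$. Also $\|\zeta u\|_{H^2}\lesssim\lambda^{-3}$.

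Apply the planar inequality $\|f\|_\infty\lesssim\|f\|_{H^1}^{9/10}\|f\|_{H^2}^{1/10}$ to $\zeta U$, and use (B3) where $r\le\frac12$. This gives $\|\zeta u\|_\infty\lesssim\lambda^{-1/2}$ for every admissible $\zeta$.

*Iteration.* Choose an admissible $\tilde\zeta$ equal to $1$ on the support of $\zeta$. The product estimate $\||f|^2f\|_{H^\sigma}\lesssim\|f\|_\infty^2\|f\|_{H^\sigma}$ gives
$$\|D\|_{H^\sigma}\lesssim\|\tilde\zeta u\|_{H^{\sigma+1}}+\lambda^{-1}\|\tilde\zeta u\|_{H^\sigma},\qquad0\le\sigma\le N-1. \tag{4.3}$$

Say that $\sigma$ *has exponent* $e\ge0$ if $\|\zeta u\|_{H^\sigma}\lesssim\lambda^{-e-\theta'}$ for all admissible $\zeta$ and all $\theta'>0$. By (B2), each $\sigma\in[0,N]$ has exponent $\sigma$.

Suppose that $\sigma+1$ has exponent $e$ and $\sigma$ has exponent $e'$. Then (4.3) and (3.9) show that $\sigma$ has exponent $\max(0,e-2,e'-1)$. After finitely many repetitions, $\sigma$ has exponent $\max(0,e-2)$.

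Descending from $N$, each integer $j\in[N/2,N]$ has exponent $2j-N$. Hence $N/2+1$ has exponent $2$, by interpolation if $N$ is odd. So $N/2$ has exponent $0$. Interpolating between these two bounds proves the lemma. ∎

**Closing the bootstrap.** Lemmas 2 and 3 improve the upper bounds in (B1) and (B2). Apply Lemma 4 with $t_0=0$, $\bar p=p_0$, $R=\frac15$, $\theta=\frac1{10}$ and $\theta'=\frac1{20}$. By Sobolev embedding, the left side of (B3) is at most $C_N\lambda^{-1/4}$, which improves (B3).

Suppose $t_1<T$. Then $\lambda$ is bounded below on $[0,t_1)$ by (3.4), and so is $b\ge1/|\log\lambda|$. By (3.8) the parameters extend to $t_1$, where the hypotheses hold strictly. This contradicts maximality, so $t_1=T$.

Lemma 2 gives $(\lambda^2/b)_t=-2+O(b)$, so $T<\infty$. By (T1) and (B2), $\lambda\to0$. Hence $\lambda^2/b\le\lambda^2|\log\lambda|\to0$. Also $(\lambda^2)_t\le-b$, so $\int_t^Tb\,dt'\le\lambda^2$. Integrating up to $T$, and using Lemma 2 for $q$, we obtain a limit $q_*=(r_*,z_*)$ and
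$$\lambda^2=2b\,(T-t)\,(1+O(b)),\qquad|q-q_*|\lesssim b\lambda. \tag{4.4}$$

## 5. The log-log law

Let $\tau=-\log(T-t)$. We prove that $b\log\tau\to\pi$.

We use two constant parameters: a small $\eta>0$, and a $\beta>0$ that is small depending on $\eta$. In §§5.1–5.3, constants may depend on $N$ and $\eta$, except for $C_N$, which depends only on $N$. No constant depends on $\beta$, on $b_0$ or on the solution. We work at times when
$$\beta/2\le b\le2\beta.$$
Put $\xi=\beta\rho$, $\xi_1=2/\eta$ and $\rho_1=\xi_1/\beta$.

### 5.1 A virial identity in the self-similar frame

Let $\ell=\sqrt{2\beta(T-t)}$ and $w(\tau,y)=\ell r_*^{-n/2}U(t,q_*+\ell y)$. Put $K=\lambda/\ell$. By (4.4),
$$w(y)=(1+O(\lambda))\frac{e^{i\gamma}}K\,v\Big(\frac{y-y_0}K\Big),\qquad K^2=\frac b\beta+O(\beta),\qquad y_0=O(\beta), \tag{5.1}$$
where the factor $1+O(\lambda)$ does not depend on $y$. In particular $\frac23\le K\le\frac32$. Exactly as in (3.5) and (3.6),
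$$2i\beta w_\tau+\Delta w+i\beta\Lambda w+|w|^2w=\mathcal R',\qquad\|\langle\rho\rangle^{-1}\mathcal R'\|\lesssim\lambda, \tag{5.2}$$
$$|E(w)|\le C\beta^{-1}\lambda+C_N\int_{\rho>\rho_1}|w|^4. \tag{5.3}$$

Let $Y$ and $k$ be smooth real functions of $\rho$, and let $g$ be real and piecewise smooth. Assume that $Y=0$ for $\rho\le1$, and that $Y=\rho$, $k=0$, $g=\xi$ for $\rho>\rho_1$. Define the Lipschitz function $a$ by
$$a'=gY'-\tfrac\beta2(\rho Y)',\qquad a=0\ \text{ for }\rho\ge\rho_1.$$
Put $X=\rho-Y$ and $j=\operatorname{Im}(\bar w\,w_\rho)$, and define
$$J=\int a|w|^2+\int Xj.$$

Write $\operatorname{div}X=X'+X/\rho$, and let $\nabla_{\!\rm ang}$ denote the angular part of the gradient. The local mass and momentum identities for (5.2) read
$$2\beta\,\partial_\tau\!\int a|w|^2=\int2a'j+\xi a'|w|^2,$$
$$2\beta\,\partial_\tau\!\int Xj=\int2X'|w_\rho|^2+\frac{2X}\rho|\nabla_{\!\rm ang}w|^2-\tfrac12(\Delta\operatorname{div}X)|w|^2-\tfrac12(\operatorname{div}X)|w|^4+\beta(\rho X'-X)j,$$
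up to the contribution of $\mathcal R'$. For the weights chosen below, $a$, $X$ and $\operatorname{div}X$ are $O(1/\beta)$, so that contribution is $O(\beta^{-2}\lambda)$.

Add the two identities. The part $\rho$ of $X$ contributes $4E(w)$, and the total coefficient of $j$ is $-2(\xi-g)Y'$. Complete the square and integrate $Y'k\,\partial_\rho|w|^2$ by parts. The result is
$$\begin{aligned}2\beta J_\tau={}&-\int\Big(2Y'\big|w_\rho+kw+\tfrac i2(\xi-g)w\big|^2+\frac{2Y}\rho|\nabla_{\!\rm ang}w|^2+\mathcal V|w|^2\Big)\\&+4E(w)+\tfrac12\int(\operatorname{div}Y)|w|^4+O(\beta^{-2}\lambda),\end{aligned} \tag{5.4}$$
where
$$\mathcal V=\tfrac12(\beta\xi Y-g^2Y')+\frac2\rho(\rho Y'k)'-2Y'k^2-\tfrac12\Delta\operatorname{div}Y. \tag{5.5}$$

### 5.2 The weights

To motivate the choice, note that removing the phase $e^{-i\beta\rho^2/4}$ from a standing wave of frequency one produces the potential $1-\xi^2/4$. We take $Y$ to be an Agmon weight across the barrier $\xi<2$. Beyond the barrier it is proportional to the outgoing momentum $\frac12\sqrt{\xi^2-4}$.

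Define two functions of $\xi$, independent of $\beta$:
$$\begin{aligned}\kappa(\xi)&=(1-\eta)\sqrt{1-\xi^2/4}\,\exp\Big(-\frac\eta{1-\xi^2/4}\Big)&&(0\le\xi<2),\\ h(\xi)&=\sqrt{\xi^2-(4-\eta^2)\psi(\eta\xi)}&&(\xi\ge2).\end{aligned} \tag{5.6}$$
Extend $\kappa$ by $0$ for $\xi\ge2$; it is then smooth. On $[2,\infty)$ we have $h\ge\eta$ and $hh'\ge\xi$. Extend $h$ to a smooth, positive, nondecreasing function on $[0,\infty)$. Primes on $\kappa$ and $h$ denote $d/d\xi$. Set
$$\begin{aligned}Y&=(1-\psi(\rho))\,\frac{h(\xi)}\beta\,\exp\Big(-\frac2\beta\int_\xi^\infty\kappa\Big),\qquad k=\psi(\xi/2)\Big(\kappa+\frac{\beta h'}{2h}\Big),\\ g&=0\ \ (\xi<2),\qquad g=(1-\eta^3)\sqrt{\xi h/h'}\ \ (2\le\xi\le\xi_1),\qquad g=\xi\ \ (\xi>\xi_1).\end{aligned} \tag{5.7}$$
These satisfy the assumptions of §5.1, and $Y,Y'\ge0$.

Let
$$\pi_\eta=2\int_0^2\kappa,\qquad\Gamma=\beta^{-1}h(0)e^{-\pi_\eta/\beta}.$$
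As $\eta\to0$ we have $\pi_\eta\to\pi$ and $\kappa(0)\to1$. Since $\kappa\le1$,
$$\operatorname{div}Y\lesssim Y\lesssim\Gamma e^{2\rho}\quad\text{on }[2,\rho_1]. \tag{5.8}$$
As $\beta\to0$, $Y/\Gamma\to e^{2\kappa(0)\rho}$ locally uniformly on $[2,\infty)$.

**Lemma 5.** We have $|\mathcal V|\lesssim\Gamma$ for $\rho\le2$, $\ \mathcal V=0$ for $\rho>\rho_1$, and
$$\mathcal V\ge\frac Y{8\rho^2}\quad\text{for }2\le\rho\le\rho_1.$$
Moreover $a(0)=1/(\nu\beta)$, where $\nu$ depends only on $\eta$ and $\nu\to1$ as $\eta\to0$.

*Proof.* The first two claims are immediate from (5.5) and (5.7).

*The region $2\le\rho<2/\beta$.* Here $g=0$ and $Y'=2kY$. Therefore
$$Y''=(2k'+4k^2)Y,\qquad Y'''=(2k''+12kk'+8k^3)Y.$$
Insert these into (5.5), using $\Delta\operatorname{div}Y=Y'''+2Y''/\rho-Y'/\rho^2+Y/\rho^3$. We get
$$\frac{\mathcal V}Y=\frac{\beta\xi}2+2kk'-k''-\frac{2k'}\rho+\frac k{\rho^2}-\frac1{2\rho^3}.$$
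Now $k\ge\kappa$ and $2kk'=\beta(\kappa^2)'+O(\beta^2)$. Since $\kappa'=O(\xi)$, both $k''$ and $k'/\rho$ are $O(\beta^2)$. With $\vartheta=2\eta/(1-\xi^2/4)$,
$$(\kappa^2)'=-\frac\xi2(1-\eta)^2(1+\vartheta)e^{-\vartheta}\ge-(1-\eta)\frac\xi2.$$
Hence
$$\frac{\mathcal V}Y\ge\beta^2\Big(\frac{\eta\rho}2-C\Big)+\frac\kappa{\rho^2}-\frac1{2\rho^3}.$$

If $\xi\le1$, then $\kappa\ge\frac12$, so the last two terms add up to at least $1/(4\rho^2)$. The first term is negative only for $\rho<2C/\eta$, and there it exceeds $-1/(8\rho^2)$ when $\beta$ is small. If $1\le\xi<2$, the right side is at least $\eta\beta/2-O(\beta^2)$, which exceeds $1/(8\rho^2)$.

*The region $2\le\xi\le\xi_1$.* Here $Y=h/\beta$, $k=O(\beta)$ and $k'=O(\beta^2)$. Thus
$$\mathcal V=\tfrac12(\xi h-g^2h')+O(\beta^2)\ge\eta^4-O(\beta^2),$$
whereas $Y/\rho^2=O(\beta)$.

*The value $a(0)$.* Integrating $a'$ gives
$$\beta a(0)=\tfrac12\xi_1^2-(1-\eta^3)\int_2^{\xi_1}\sqrt{\xi hh'}\,d\xi.$$
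Write $hh'=\xi+d$. The function $d$ is supported in $[1/\eta,2/\eta]$, is bounded by an absolute multiple of $\eta$, and has integral $2-\eta^2/2$. With absolute implied constants, $\sqrt{\xi(\xi+d)}=\xi+d/2+O(d^2/\xi)$. So the integral equals $\frac12\xi_1^2-1+O(\eta^2)$, and $\beta a(0)=1+O(\eta)$. ∎

### 5.3 Monotonicity

**Proposition 6.** Suppose that $\beta/2\le b\le2\beta$ on $[\tau_1,\tau_2]$. Then
$$\big[(b-\nu\beta)^2\big]_{\tau_1}^{\tau_2}\le C\beta^3+C\,\Gamma\,(\tau_2-\tau_1). \tag{5.9}$$
If in addition $K\kappa(0)\ge1+\eta$ on $[\tau_1,\tau_2]$, then
$$\big[(b-\nu\beta)^2\big]_{\tau_1}^{\tau_2}\le C\beta^3-c\,\Gamma\,(\tau_2-\tau_1). \tag{5.10}$$

*Proof. The derivative of $J$.* We bound the quartic terms of (5.3) and (5.4) in three regions.

* On $\rho\le2$ they contribute $O(\Gamma)$.
* On $2\le\rho\le\rho_1$, (4.1) and (5.1) give $|w|\lesssim e^{-2\rho/3}+\beta^{3/2}$. Hence $|w|^4\lesssim e^{-8\rho/3}+\beta^3|w|^2$. By (5.8), the first part contributes $O(\Gamma)$. The second is absorbed by half of the term $Y|w|^2/(8\rho^2)$ from Lemma 5, because $\beta^3\rho^2\lesssim\beta$.
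* On $\rho>\rho_1$, the first integrand in (5.4) is $2|\nabla w|^2$, and $\operatorname{div}Y=2$. By (2.1) and Lemma 2,
$$\int_{\rho>\rho_1}|w|^4\le C_Nb_0^2\int_{\rho>\rho_1}|\nabla w|^2.$$
So these terms are absorbed when $b_0$ is small, independently of $\eta$.

Dropping the remaining nonnegative terms in the first integral of (5.4), we obtain
$$2\beta J_\tau\le C_1\Gamma-\frac1{16}\int_{2\le\rho\le\rho_1}\frac Y{\rho^2}|w|^2+C\beta^{-2}\lambda. \tag{5.11}$$

Suppose now that $K\kappa(0)\ge1+\eta$. By (T2),
$$e^{2\kappa(0)\rho}Q(y/K)^2\gtrsim\rho^{-1}e^{\eta\rho}\qquad(\rho\ge2).$$
So there is a radius $R_1=R_1(\eta,N)$ such that
$$\frac1{16}\int_{2\le\rho\le R_1}\rho^{-2}e^{2\kappa(0)\rho}K^{-2}Q(y/K)^2\,dy\ge C_1+2.$$
On this fixed annulus, $Y/\Gamma\to e^{2\kappa(0)\rho}$ as $\beta\to0$, and $|w|=K^{-1}Q(y/K)+O(\beta)$. For small $\beta$, (5.11) therefore gives
$$2\beta J_\tau\le-\Gamma+C\beta^{-2}\lambda. \tag{5.12}$$

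*The value of $J$.* For $\rho\le1/\beta$, the weights $a$ and $X$ equal $a(0)$ and $\rho$ up to $O(e^{-c/\beta})$. Everywhere they are $O(1/\beta)$. The change of variables (5.1) maps their support into $\{\rho\le A\}$, where $\phi=1$.

Insert $v=Q_b+\varepsilon$ and use Lemma 2. The terms quadratic in $\varepsilon$ are $O(\mathcal F/\beta)=O(\beta^3)$. The linear terms are
$$O\big(\beta^{-1}|(\varepsilon,Q_b)|+\mathcal E^{1/2}\big)=O(\beta^2).$$
For the profile, use (2.4) and $\operatorname{Im}(\bar Q_b\nabla Q_b)=-\frac b2y|Q_b|^2$. The shift $y_0$ contributes nothing to this part, since $P(Q_b)=0$. Thus
$$J=\frac{\|Q\|^2+c_Qb^2}{\nu\beta}-2c_Qb+O(\beta^2)=\frac{c_Q}{\nu\beta}(b-\nu\beta)^2+\text{const}+O(\beta^2),$$
where the constant does not depend on time.

Finally, $\lambda$ is comparable to $\ell=\sqrt{2\beta}\,e^{-\tau/2}$. So
$$\int_{\tau_1}^{\tau_2}\lambda\,d\tau\lesssim\lambda(\tau_1)\le e^{-1/(2\beta)}.$$
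Integrating (5.11) and (5.12) proves the proposition. ∎

### 5.4 Exit times

**Corollary 7.** For $0<\delta\le\frac1{10}$ there is $b^*(\delta,N)>0$ with the following property. If $b_1:=b(\tau_1)\le b^*$, then there is a first time $\tau_2>\tau_1$ at which $|b-b_1|=\delta b_1$. It satisfies
$$b(\tau_2)=(1-\delta)b_1,\qquad\big|b_1\log(\tau_2-\tau_1)-\pi\big|\le10\delta.$$

*Proof.* Take $\eta$ small depending on $\delta$, and then take $b^*$ small.

First choose $\beta$ by $\nu\beta=(1-2\delta)b_1$. As long as $|b-b_1|\le\delta b_1$, we have $\nu(1+\delta)\le b/\beta\le2$. By (5.1), this implies $K\kappa(0)\ge1+\eta$. So (5.10) gives
$$\big(b(\tau)-(1-2\delta)b_1\big)^2+c\,\Gamma\,(\tau-\tau_1)\le4\delta^2b_1^2+Cb_1^3.$$
This shows that $\tau_2$ is finite. It also excludes $b(\tau_2)=(1+\delta)b_1$, for which the square would be $9\delta^2b_1^2$. Moreover
$$b_1\log(\tau_2-\tau_1)\le\frac{\nu\pi_\eta}{1-2\delta}\le\pi+10\delta.$$

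Next choose $\beta$ by $\nu\beta=b_1$. Then (5.9) gives
$$\delta^2b_1^2\le Cb_1^3+Cb_1^{-1}e^{-\nu\pi_\eta/b_1}(\tau_2-\tau_1).$$
Hence $b_1\log(\tau_2-\tau_1)\ge\pi-\delta$. ∎

Since $b\lesssim b_0$, we may fix $b_0$ so small that $b\le b^*(\frac1{10},N)$ at all times. This is the last condition on $b_0$.

Iterating Corollary 7 produces times $\tau_j\to\infty$ with $b_j:=b(\tau_j)=(1-\delta)^{j-1}b_1$. On $[\tau_j,\tau_{j+1}]$ we have $|b/b_j-1|\le\delta$. The case $\delta=\frac1{10}$ shows that $b\to0$. So for any $\delta\le\frac1{10}$ the iteration can be started at some late time $\tau_1>0$.

For $j\ge2$ and $\tau\in[\tau_j,\tau_{j+1}]$,
$$e^{(\pi-10\delta)/b_{j-1}}\le\tau\le\tau_1+j\,e^{(\pi+10\delta)/b_j}.$$
Since $b_j\log j\to0$, this gives $\limsup|b\log\tau-\pi|\le C\delta$ with an absolute constant $C$. As $\delta$ is arbitrary,
$$b(t)\,\log|\log(T-t)|\to\pi. \tag{5.13}$$

## 6. Proof of Theorem 1

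We have already shown that $T<\infty$ and $q\to q_*$, with $|q_*-p_0|\le\frac1{10}$.

**Parts (c) and (d).** The law for $\lambda$ follows from (4.4) and (5.13). Since $b\to0$, (3.4) and Lemma 2 give
$$\lambda^2\|u\|_{H^1}^2\to\omega r_*^n\|\nabla Q\|^2=\omega r_*^n\|Q\|^2.$$
This proves (c). It follows that $1/b\sim\pi^{-1}\log\log\|u\|_{H^1}$, so (B2) gives (d).

**Part (b).** It suffices to treat small $R$ and $N/2-1\le\sigma<N/2$. Apply Lemma 4 with $\bar p=q_*$ and $t_0$ close to $T$. Then (4.3) gives $\|D\|_{H^\sigma}\lesssim\lambda^{-e}$ for some $e<2$. By (3.9), this is integrable up to $T$.

By Duhamel's formula, $\zeta u(t)$ converges in $H^\sigma$ for every admissible $\zeta$. Since $R$ is arbitrary, these limits define a function $u^*$ with $\|u^*\|\le\|u_0\|$, and (b) holds.

**Part (a).** Let $u_Q=\lambda^{-1}e^{i\gamma}Q((p-q)/\lambda)$. The difference $u-u_Q$ is bounded in $L^2$, and by (b) it converges weakly to $u^*$. It remains to prove that its norm converges to $\|u^*\|$.

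Fix $t$ close to $T$. Put $R_t=A(t)\lambda(t)/4$ and $\Theta=1-\psi(|p-q_*|/R_t)$. For $t'>t$, the local mass identity gives
$$\Big|\partial_{t'}\int\Theta|u(t')|^2\Big|\lesssim\frac1{R_t\,\lambda(t')}.$$
By Lemma 2, $(\lambda/b)_t\le-1/(2\lambda)$, so $\int_t^T\lambda^{-1}dt'\le2\lambda(t)/b(t)$. Together with (b), this gives
$$\Big|\int\Theta|u(t)|^2-\int\Theta|u^*|^2\Big|\lesssim\frac1{Ab}=b(t)^{1/3}.$$

Now let $t\to T$. Since $R_t\to0$, we have $\int\Theta|u^*|^2\to\|u^*\|^2$. Since $A\to\infty$, (4.4) gives $\int\Theta|u_Q|^2\to0$. Hence
$$\int\Theta|u-u_Q|^2\to\|u^*\|^2.$$
On the support of $1-\Theta$ we have $|p-q|\le A\lambda$. Therefore
$$\int(1-\Theta)|u-u_Q|^2\lesssim\mathcal F+\|Q_b-Q\|^2+(A\lambda)^2\to0.$$
Thus $\|u-u_Q\|\to\|u^*\|$, and the convergence is strong. ∎
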